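\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary to Theorem 4}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{When can the direct confidence interval be shortened?\\
Guaranteed coverage and second-order efficiency\\ in linear mixed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study translation equivariant intervals for a mixed effect in a general normal linear mixed model, with known or unknown error variance. We ask when such an interval can have coverage at least $1-\alpha$ at every parameter value and be strictly shorter than the direct interval in every sample. For variance component models we give a necessary and sufficient condition: once the fixed effects are removed, the target must not lie in a subspace of dimension at most two spanned by some of the components. For an arbitrary cone of covariance matrices we characterize when all targets can be improved. We then show that, in regular models, any asymptotically accurate empirical Bayes interval can be given both finite-sample properties while changing only by the order of its own coverage error. The result is an interval that is always shorter than the direct one, has coverage between $1-\alpha$ and $1-\alpha+O(n^{-2})$, and has expected length within $O(n^{-1})$ of the length attainable with known variance parameters. Here $n$ is the number of degrees of freedom for the random effects.
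\end{abstract}

\section{Introduction}

Most normal models used for small area estimation are instances of the following.

\medskip
\noindent\textit{The linear mixed model}:
\begin{equation}\label{model}
Y=X\beta+Zv+e,\qquad v\sim N(0,G),\qquad e\sim N(0,\sigma^2I_N),
\end{equation}
where $v$ and $e$ are independent, $\beta$ and $G$ are unknown, and $\sigma^2$ may be known or unknown.
\medskip

An error covariance matrix known up to a scalar is brought to this form by a linear transformation. Thus \eqref{model} contains the area level model of Fay and Herriot (1979), its multivariate, spatial and time series versions, the nested error model of Battese, Harter and Fuller (1988), and crossed and random slope models.

The target is a mixed effect $\theta=\ell'(X\beta+Zv)$, where $\ell$ is a unit vector in the column space $\col(X,Z)$. Up to scale, these are the linear combinations of $\beta$ and $v$ that remain estimable when $v$ is treated as fixed. The \emph{direct interval} is
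\[
I^D:\quad \ell'Y\pm tS .
\]
If $\sigma$ is known, $S=\sigma$ and $t=z$, the upper $\alpha/2$ point of $N(0,1)$. Otherwise $S^2$ is the residual mean square on $\nu=N-\rank(X,Z)\ge1$ degrees of freedom and $t$ is the corresponding Student point. The direct interval has exact coverage but borrows no strength.

Following Morris (1983), we compute coverage under the joint law of $Y$ and $\theta$. An interval is \emph{valid} if its coverage is at least $1-\alpha$ for all values of the parameters. It is \emph{always shorter} if its length is less than $2tS$ whenever $S>0$. Throughout, intervals are \emph{equivariant}: adding $X\beta$ to $Y$ translates the interval by $\ell'X\beta$. We call $\theta$ \emph{improvable} if it has a valid, always shorter interval.

The plug-in interval of Cox (1975) is shorter than $I^D$, but with $m$ areas it has a coverage error of order $m^{-1}$. Datta et al.\ (2002) reduced the error by an analytic correction. Chatterjee, Lahiri and Li (2008) did so for general linear mixed models by a parametric bootstrap, and Ito and Kubokawa (2018) gave a correction for multivariate nested error models. These corrections come with no guarantee that the interval stays shorter than $I^D$. For the Fay--Herriot model, Yoshimori and Lahiri (2014) obtained coverage error $O(m^{-3/2})$ together with a length always below the direct one, and called this combination \emph{second-order efficiency}. Hirose (2017) and Sen, Hirose and Lahiri (2025) developed the method further in the same model. Yoshimori and Lahiri left open the extension to a general class of small area models. All these coverage statements are asymptotic, as are those of Armstrong, Koles\'ar and Plagborg-M\o ller (2022) and Xie (2026) for nonnormal priors.

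Less is known in finite samples. For normal means with equal variances, He (1992) proved that recentering $I^D$ at a James--Stein estimator raises its coverage. The coverage of the shorter interval proposed there was supported numerically; see Casella and Hwang (2012, Section~5.1). Maruyama, Brown and George (2022) treat the related point estimation problem with unequal variances. Qiu, Zhang and Liu (2018) and Syring, Miguez and Niemi (2022) construct valid intervals in particular two-level models by means of inferential models. The intervals of Burris and Hoff (2020) are exact even conditionally on $\theta$, but they gain length on average and not in every sample. We know of no earlier result that decides when a mixed effect is improvable, or that combines validity, an always shorter length and second-order accuracy in model \eqref{model}.

This paper does both.
\begin{enumerate}
\item[(i)] Theorem~\ref{th1} gives a closed-form valid and always shorter interval under a spectral condition on the set of covariance matrices. That set is otherwise arbitrary.
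\item[(ii)] Theorem~\ref{th2} shows that the condition is necessary in every variance component model, where it reduces to a rank condition on the design.
\item[(iii)] Theorems~\ref{th3} and~\ref{th4} produce an interval that is valid, always shorter, second-order efficient, and asymptotically as short as any valid interval can be.
\end{enumerate}
Section~\ref{sec2} collects notation and regularity conditions, Section~\ref{sec3} states the results, and Section~\ref{sec4} applies them to standard models. Proofs are in the appendices.

\section{Notation and regularity conditions}\label{sec2}

We write $\lambda_j(M)$ for the $j$th largest eigenvalue of $M$, with $\lambda_j(M)=0$ if $j$ exceeds the order of $M$. The operator norm is $\|M\|$, and $\Phi,\phi$ are the standard normal distribution function and density. We also use the following.
\begin{itemize}
\item $K$ is an $N\times n$ matrix whose columns are an orthonormal basis of $\col(X,Z)\cap\col(X)^\perp$. Thus $n=\rank(X,Z)-\rank X$.
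\item $y=K'Y$ and $d=K'\ell$, so that $|d|\le1$.
\item $\epsilon=\ell'Y-\theta=\ell'e$ is the error of the direct estimator.
\item $\Gamma=K'ZGZ'K/\sigma^2$ ranges over a set $\cG$. The parameter $\psi=(\sigma^2,\Gamma)$ ranges over $\Psi=(0,\infty)\times\cG$, or over $\{\sigma^2\}\times\cG$ if $\sigma$ is known.
\item $V=V_\psi=\sigma^2(I+\Gamma)$.
\item $b_\psi=\sigma^2d'V^{-1}d$, \ $\mu_\psi=\sigma^2d'V^{-1}y$ \ and \ $s_\psi^2=\sigma^2(1-b_\psi)$.
\item $I(g,w)$ is the closed interval $\ell'Y-g\pm w$, where $g$ and $w\ge0$ are Borel functions of $(y,S)$. It covers $\theta$ exactly when $|\epsilon-g|\le w$.
\item $\pi_\psi(h,w)=P(|s_\psi N_0-h|\le w)$, where $N_0\sim N(0,1)$.
\item $T=(S^2,\,y'B_1y/n,\dots,y'B_ky/n)'$ for given symmetric matrices $B_j$, and $\tau_\psi=E_\psi T$. Coordinates are indexed by $0,\dots,k$.
\end{itemize}
The vector $(\epsilon,y)$ is centered normal and independent of $S$, with
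\begin{equation}\label{canon}
\operatorname{Var}(\epsilon)=\sigma^2,\qquad \operatorname{Cov}(y,\epsilon)=\sigma^2d,\qquad \operatorname{Var}(y)=V .
\end{equation}
Given $(y,S)$, therefore, $\epsilon\sim N(\mu_\psi,s_\psi^2)$, and the conditional coverage of $I(g,w)$ is $\pi_\psi(|g-\mu_\psi|,w)$. The function $\pi_\psi$ is nonincreasing in $h\ge0$ and nondecreasing in $w$. The best linear unbiased predictor of $\theta$ is $\ell'Y-\mu_\psi$. If $\psi$ were known, one would use the \emph{oracle interval} $I(\mu_\psi,zs_\psi)$.

The conditions below are needed only for asymptotic statements. They concern a sequence of models with $n\to\infty$ and with $\alpha$ and $k$ fixed. Generic positive constants $c,C$ do not depend on $n$.

\medskip
\noindent\textit{Regularity conditions}:
\begin{description}
\item[R1] $\lambda_1(V_\psi)\le C\lambda_3(V_\psi)$ for all $\psi$. Either $\sigma$ is known or $\nu\ge cn$.
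\item[R2] $\|B_j\|\le C$. For all $\psi$ we have $\|V_\psi\|\le C|\tau_\psi|$ and $V_\psi=V(\tau_\psi)$, where $V(\cdot)$ is a known, four times continuously differentiable map from an open subset of $\mathbb R^{k+1}$ to the symmetric matrices.
\item[R3] This open set contains a ball $U$ of fixed radius, centered at the true value of $\tau_\psi$, on which
\[
|\tau|\le C,\qquad \tau_0\ge c,\qquad V(\tau)\succeq cI,\qquad c\le\tau_0d'V(\tau)^{-1}d\le1-c,
\]
and on which $V(\cdot)$ and its partial derivatives up to order four have norm at most $C$.
\end{description}
The Corollary to Theorem~\ref{th4} verifies R1--R3 for linear covariance structures.

\section{Valid intervals that are always shorter than the direct interval}\label{sec3}

Our first result rests on the index
\begin{equation}\label{eta}
\eta=\inf_{\psi\in\Psi}\ d'\Bigl(I+\frac{V_\psi}{\max\{\sigma^2,\lambda_3(V_\psi)\}}\Bigr)^{-1}d .
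\end{equation}
At most two eigenvalues of $V_\psi$ can be much larger than $\lambda_3(V_\psi)$. The index is positive when $d$ stays away from the span of the eigenvectors whose eigenvalues are much larger than both $\lambda_3(V_\psi)$ and $\sigma^2$.

The law of $x=tS/\sigma$ depends only on $\alpha$ and $\nu$. Put
\[
a_1=\tfrac1{21}E[\phi(x)\min(x,x^5)],\qquad a_2=E[(24+6x)\max(x,x^3)],\qquad \kappa=\frac{\eta a_1}{2a_2},
\]
and define
\begin{equation}\label{base}
R=\frac{t^2S^2}{t^2S^2+|y|^2},\qquad g_0=\kappa R\,d'y,\qquad w_0=tS(1-\kappa^2R).
\end{equation}

\begin{theorem}\label{th1}
If $\eta>0$, then $I(g_0,w_0)$ is always shorter than $I^D$, and for every $\psi$,
\[
P_\psi\{\theta\in I(g_0,w_0)\}\ \ge\ 1-\alpha+\Delta_\psi,\qquad
\Delta_\psi=\frac{\kappa\eta a_1\sigma^2}{\sigma^2+\tr V_\psi}>0 .
\]
\end{theorem}

The center has the form used by Brown (1966) and Joshi (1967) for a normal mean vector. Here the target is a single linear functional and $V$ is an arbitrary unknown matrix. The proof uses only \eqref{canon}, the bound $|d|\le1$, and the independence and distribution of $S$.

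The next theorem gives converses. We call $\cG$ a \emph{cone} if it is closed under multiplication by positive scalars, and write $\bar\cG$ for its closure.

\begin{theorem}\label{th2}
Let $\cG$ be a cone.
\begin{enumerate}
\item[\rm(i)] Suppose that $d\in\col(\Gamma_0)$ for some $\Gamma_0\in\bar\cG$ of rank at most two. Then every valid equivariant confidence set whose Lebesgue measure never exceeds $2tS$ coincides almost surely with $I^D$, up to a Lebesgue null set.
\item[\rm(ii)] Let $\cG=\{\sum_{j=1}^kA_j\Gamma_j:A_j\ge0\}$ with known positive semidefinite $\Gamma_j$. For $J\subset\{1,\dots,k\}$ put $\cL_J=\sum_{j\in J}\col(\Gamma_j)$, with $\cL_\emptyset=\{0\}$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\theta$ is improvable;
\item[\rm(b)] $\eta>0$;
\item[\rm(c)] there is no $J$ such that $\dim\cL_J\le2$ and $d\in\cL_J$.
\end{enumerate}
\item[\rm(iii)] For any cone, every target with $d\ne0$ is improvable if and only if every nonzero matrix in $\bar\cG$ has rank at least three.
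\end{enumerate}
\end{theorem}

\begin{remark}
The criteria in Theorem~\ref{th2} do not involve $\alpha$ or $\nu$, and do not depend on whether $\sigma$ is known. Part (ii) leaves no intermediate case. Either the direct interval can be shortened in every sample, or it cannot be shortened on any event of positive probability without being lengthened on another.
\end{remark}

The constant $\kappa$ is very small, so \eqref{base} is not meant for use by itself. Its purpose is to supply the margin $\Delta_\psi$. We now spend this margin to move from $I(g_0,w_0)$ to an efficient interval.

Assume $\eta>0$. Let $I(\tilde g,\tilde w)$ be any interval, which we call the \emph{pilot}. Fix a countable dense subset $\Psi_0$ of $\Psi$, and put $\gamma_\psi=\min(\Delta_\psi/4,\,n^{-2})$.

\medskip
\noindent\textit{Step 1 (plausible parameters).} Let $r_\psi$ be the upper $\gamma_\psi/2$ quantile of $|T-\tau_\psi|$ under $\psi$, and let $q_\psi$ be the lower $\gamma_\psi/2$ quantile of $|y|^2/S^2$. Put
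\[
\cC=\{\psi\in\Psi_0:\ |T-\tau_\psi|\le r_\psi,\ \ |y|^2/S^2\ge q_\psi\}.
\]

\noindent\textit{Step 2 (center).} Let $\zeta_\psi$ be the largest $\zeta\ge0$ such that
\begin{equation}\label{zeta}
E_\psi\,\pi_\psi\bigl(\max\{|g_0-\mu_\psi|,\zeta\},\,w_0\bigr)\ge1-\alpha+2\gamma_\psi .
\end{equation}
Set $\hat g=\tilde g$ if $|\tilde g-\mu_\psi|\le\max\{|g_0-\mu_\psi|,\zeta_\psi\}$ for every $\psi\in\cC$. Otherwise set $\hat g=g_0$.

\medskip
\noindent\textit{Step 3 (length).} Put $w(\delta)=\min(w_0,\,\tilde w+\delta S)$. For $\psi\in\Psi_0$, let $\delta_\psi$ be the smallest $\delta\in[0,t]$ such that
\begin{equation}\label{delta}
P_\psi\{|\epsilon-\hat g|\le w(\delta)\}\ge1-\alpha+\gamma_\psi .
\end{equation}
Let $\hat\delta=\sup_{\psi\in\cC}\delta_\psi$, with $\hat\delta=0$ if $\cC$ is empty. Put $\hat w=w(\hat\delta)$ and report $\hat I=I(\hat g,\hat w)$.
\medskip

Maximizing over a confidence set for a nuisance parameter is the device of Berger and Boos (1994) and Silvapulle (1996). Calibration by exact coverage is related to the prepivoting of Beran (1987). Romano and Wolf (2000) combined finite-sample validity with large-sample efficiency for a nonparametric mean. These ideas do not by themselves bound the length by $2tS$. Here that bound comes from Step~2 and the margin in Theorem~\ref{th1}.

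\begin{theorem}\label{th3}
\textup{(i)} If $\eta>0$, then for every pilot the interval $\hat I$ is well defined, valid and always shorter than $I^D$.

\textup{(ii)} Assume \textup{R1--R3}, which imply $\eta\ge c$. Let $n^{-2}\le\rho_n\to0$, and suppose that, uniformly over all $\psi$ with $\tau_\psi\in U$,
\begin{align}
P_\psi\{|\tilde g-\mu_\psi|+|\tilde w-zs_\psi|>n^{-2/5}\}&=O(\rho_n),\label{P1}\\
P_\psi\{\theta\in I(\tilde g,\tilde w)\}&\ge1-\alpha-O(\rho_n).\label{P2}
\end{align}
Then at the true parameter, with probability $1-O(\rho_n)$,
\[
\hat g=\tilde g\qquad\text{and}\qquad \tilde w\le\hat w\le\tilde w+C\rho_n .
\]
The coverage of $\hat I$ exceeds that of the pilot by at most $O(\rho_n)$, and $E\hat w\le E\min(\tilde w,tS)+O(\rho_n)$.
\end{theorem}

It remains to supply an accurate pilot. Define
\[
\omega(\tau)=\tau_0V(\tau)^{-1}d,\qquad s(\tau)=[\tau_0\{1-d'\omega(\tau)\}]^{1/2},
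\]
so that $\mu_\psi=\omega(\tau_\psi)'y$ and $s_\psi=s(\tau_\psi)$. Let $\dot s$ and $\ddot s$ be the gradient and Hessian of $s$, and let $\omega_j=\partial\omega/\partial\tau_j$. Let $\Lambda(\tau)$ be the symmetric matrix with
\[
\Lambda_{00}=2n\tau_0^2/\nu,\qquad \Lambda_{0j}=0,\qquad \Lambda_{jl}=2n^{-1}\tr\{B_jV(\tau)B_lV(\tau)\}\quad(j,l\ge1),
\]
where $\Lambda_{00}=0$ if $\sigma$ is known. Thus $\operatorname{Cov}_\psi(T)=\Lambda(\tau_\psi)/n$. Put
\begin{equation}\label{adj}
a(\tau)=\frac{z^2\dot s'\Lambda\dot s+\sum_{j,l}\Lambda_{jl}\,\omega_j'V\omega_l}{2s^2}-\frac{\tr(\ddot s\Lambda)}{2s}.
\end{equation}
Our pilot is
\begin{equation}\label{pilot}
\tilde g=\omega(T)'y,\qquad \tilde w=z\,s(T)\{1+a(T)/n\}.
\end{equation}
When \eqref{pilot} is undefined or gives $\tilde w<0$, we take $(\tilde g,\tilde w)=(0,tS)$.

\begin{theorem}\label{th4}
Assume \textup{R1--R3}, and construct $\hat I$ from the pilot \eqref{pilot}. Then $\hat I$ is valid and always shorter than $I^D$. At the true parameter,
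\[
1-\alpha\le P_\psi(\theta\in\hat I)\le1-\alpha+O(n^{-2}),\qquad
2zs_\psi\le E_\psi(\text{length of }\hat I)\le2zs_\psi+O(n^{-1}).
\]
No valid equivariant interval has expected length below $2zs_\psi$.
\end{theorem}

\begin{corollary}
Let $V=\sigma^2I+\sum_{j=1}^kA_j\Gamma_j$, where the $\Gamma_j$ are known and symmetric, and $(A_1,\dots,A_k)$ ranges over a set on which the sum is positive semidefinite. Suppose that:
\begin{enumerate}
\item[\rm(i)] $\|\Gamma_j\|\le C$, and the $k\times k$ matrix $F=\{n^{-1}\tr(\Gamma_j\Gamma_l)\}$ satisfies $F\succeq cI$;
\item[\rm(ii)] $\sigma$ is known or $\nu\ge cn$;
\item[\rm(iii)] at the true parameter, $c\le\sigma^2\le C$, $|A_j|\le C$ and $c\le b_\psi\le1-c$.
\end{enumerate}
Then \textup{R1--R3} hold for large $n$ with $B_j=\Gamma_j$, so Theorem~\ref{th4} applies.
\end{corollary}

\begin{remark}
The Corollary allows unstructured covariance blocks, as in random slope models. It does not restrict the number of fixed effects. The true parameter may also lie on the boundary, with some variance components equal to zero, provided that $b_\psi$ stays below one.
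\end{remark}

\begin{remark}
The correction \eqref{adj} is of the familiar second-order kind. In the Fay--Herriot model with unit sampling variances, prior variance $A$ and no fixed effects, it gives $2a=4/A+(1+z^2)/(2A^2)$. This is the coverage deficit found in Theorem~1 of Yoshimori and Lahiri (2014). We use moment estimators for brevity. Theorem~\ref{th3} applies equally to a likelihood based or bootstrap pilot that satisfies \eqref{P1} and \eqref{P2}.
\end{remark}

\section{Application to small area models}\label{sec4}

\subsection{Models with one variance component}

Let $G=AG_0$, with $G_0$ known and positive definite. Since $K'Z$ has rank $n$, Theorem~\ref{th2}(ii) says that $\theta$ is improvable exactly when $n\ge3$ and $d\ne0$.

In the Fay--Herriot model with $m$ areas and $\rank X=p$, the mean of area $i$ is therefore improvable if and only if $m\ge p+3$ and the leverage of the area is less than one. The Corollary applies when $A>0$ is fixed, the sampling variances $D_j$ lie in a compact subset of $(0,\infty)$, $m-p\to\infty$, and the weighted leverage $1-|d|^2$ stays away from one. Indeed, the eigenvalues of $\Gamma_1=K'\operatorname{diag}(D_j^{-1})K$ then lie in a compact subset of $(0,\infty)$.

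In the nested error model, $\sigma$ is unknown and $I^D$ is the Student interval around the survey regression estimator. Suppose that $p$ is fixed and the area sample sizes lie between $2$ and $C$. Then $\|\Gamma_1\|\le C$, $\tr\Gamma_1\ge N-Cp$, $m-p\le n\le m$ and $\nu\ge m-p$. Hence conditions (i) and (ii) of the Corollary hold for large $m$.

\subsection{Crossed effects}

With several components, improvability depends on the target. Consider a balanced additive layout with a common mean, $m_1\ge2$ random row effects and $m_2\ge2$ random column effects. The spaces $\col(\Gamma_1)$ and $\col(\Gamma_2)$ are the row and column contrasts, of dimensions $m_1-1$ and $m_2-1$. For a row mean, $d$ is a row contrast. For a cell mean, $d$ has a nonzero part in each space. Theorem~\ref{th2}(ii) gives:
\begin{itemize}
\item a row mean is improvable if and only if $m_1\ge4$, however many columns there are;
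\item a cell mean is improvable if and only if $m_1+m_2\ge5$.
\end{itemize}
In a $3\times3$ layout, no row or column mean is improvable, but every cell mean is.

\subsection{Multivariate, time series and spatial models}

Suppose that $Z$ is invertible and $G=I_m\otimes\Omega$, where $\Omega$ is any positive semidefinite matrix. This covers the multivariate Fay--Herriot model and the model of Rao and Yu (1994). If $\Omega\ne0$, then $\rank\Gamma\ge m-p$. For $m\ge p+3$ the cone of all such $\Gamma$ is therefore closed, and Theorem~\ref{th2}(iii) shows that every target with $d\ne0$ is improvable. This holds whatever the number of responses or time points. The same conclusion holds for a spatial model $G=A\,\Omega(\rho)$ in which $\Omega(\rho)$ is continuous and positive definite on a compact set of values of $\rho$.

\subsection{Unknown and unequal sampling variances}

Consider the Fay--Herriot model with all $D_j$ unknown, as in Hwang, Qiu and Zhao (2009). Suppose that area $i$ has an independent estimator $S^2\sim D_i\chi^2_\nu/\nu$. Let the columns of $K$ be an orthonormal basis of $\col(X)^\perp$, and let $k_j'$ be the $j$th row of $K$. Then \eqref{canon} holds with
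\[
\sigma^2=D_i,\qquad d=k_i,\qquad V=D_i\,dd'+AI+\sum_{j\ne i}D_jk_jk_j' .
\]
By Lemma~\ref{le2} below, $\eta>0$ provided that $m\ge p+3$ and $k_i$ is not in the span of any two other $k_j$. The last condition says that, after any two other areas are deleted, the covariate vector of area $i$ is still a linear combination of the remaining ones. Theorem~\ref{th1} then gives a valid interval that is always shorter than the area's own Student interval. With a common mean, four areas suffice.

\section{Concluding remarks}

In a normal linear mixed model, a condition on the design determines whether borrowing strength can shorten the direct interval with no loss of coverage. In regular models the two finite-sample guarantees cost nothing to second order. This answers the question of Yoshimori and Lahiri (2014) for model \eqref{model}, with a guaranteed lower bound on coverage in place of an asymptotic one.

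The results have limits. The interval \eqref{base} has a closed form but gains little. The efficient interval $\hat I$ requires coverage probabilities to be evaluated over $\cC$, so it does not share the computational simplicity of the Yoshimori--Lahiri interval. Our guarantees concern the exactly calibrated procedure, and we have not studied its length for moderate $n$. The negative results concern equivariant procedures only. For cones that are not finitely generated, we characterize when all targets are improvable, but not when a single given target is. Normality is used throughout.

\appendix
\section{Proofs of the theorems}

We use three lemmas, which are proved in Appendix~\ref{appB}.

\begin{lemma}\label{le1}
Let $u\sim N(0,\Sigma)$, $x>0$ and $Q_0=x^2+|u+xd|^2$. Then
\[
E\Bigl[\frac{d'(u+xd)}{Q_0}\Bigr]\ \ge\ \frac x7\;d'\Bigl(I+\frac{\Sigma}{x^2+\lambda_3(\Sigma)}\Bigr)^{-1}d\;\;E\Bigl[\frac1{Q_0}\Bigr].
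\]
\end{lemma}

\begin{lemma}\label{le2}
Let $V/\sigma^2=M_0+\sum_{j=1}^kA_j\Gamma_j$, where $M_0$ and the $\Gamma_j$ are fixed positive semidefinite matrices and $A_j\ge0$. If $\eta=0$, then $d\in\cL_J$ for some $J$ with $\dim\cL_J\le2$.
\end{lemma}

\begin{lemma}\label{le3}
Assume \textup{R1--R3}. For each $C_1$ there is a $C_2$ such that, for large $n$, the inequalities $|T|\le C_1$ and $|y|^2/S^2\le C_1n$ imply
\[
|T-\tau_\psi|\le C_2(\log n/n)^{1/2}\qquad\text{for all }\psi\in\cC .
\]
\end{lemma}

We also use the Hanson--Wright inequality (Rudelson and Vershynin, 2013) in the following form. If $W\sim N(0,I_n)$ and $M$ is symmetric, then
\[
P\{|W'MW-\tr M|>C\|M\|\sqrt{nh}\}\le2e^{-h},\qquad 0<h\le n .
\]
Under R1 and R2 it gives, for every $\psi$,
\begin{equation}\label{HW}
P_\psi\{|T-\tau_\psi|>C|\tau_\psi|\sqrt{h/n}\}\le Ce^{-h},\qquad 0<h\le n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
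Since $\eta\le1$, $a_1\le Ex/21$ and $a_2\ge24Ex$, we have $0<\kappa\le1/16$. Hence $0<w_0<tS$ when $S>0$.

By scaling, take $\sigma=1$. Write $y=u+\epsilon d$, where $u\sim N(0,\Sigma)$ with $\Sigma=V-dd'$. The variables $\epsilon$, $u$ and $x=tS$ are independent. Put $Q=x^2+|y|^2$ and
\[
f(y)=g_0+w_0-x=\kappa x^2(d'y-\kappa x)/Q .
\]
The derivative of $f$ in the direction $d$ is
\[
\partial_df=\kappa x^2\{|d|^2Q-2(d'y)^2+2\kappa x\,d'y\}/Q^2 .
\]
Since $(d'y)^2\le|d|^2|y|^2$, we get
\begin{equation}\label{fb}
|f|\le2\kappa x^2/\sqrt Q,\qquad |\partial_df|\le2\kappa x^2/Q\le1/8 .
\end{equation}

Fix $(u,x)$. By \eqref{fb} there is a unique $\xi$ with $\xi=f(u+(x+\xi)d)$, and the event $\epsilon\le g_0+w_0$ is the event $\epsilon\le x+\xi$. Under $(\epsilon,y)\mapsto(-\epsilon,-y)$ the two noncoverage events are interchanged. As $2E\Phi(x)-1=1-\alpha$, it follows that
\begin{equation}\label{cov}
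P\{\theta\in I(g_0,w_0)\}-(1-\alpha)=2E[\Phi(x+\xi)-\Phi(x)].
\end{equation}

Let $f_0$ and $Q_0$ be the values of $f$ and $Q$ at $y=u+xd$. By \eqref{fb},
\[
|\xi|\le2|f_0|\le4\kappa x^2/\sqrt{Q_0}\le\sqrt{Q_0}/4 .
\]
The function $\sqrt Q$ is 1-Lipschitz in $y$. So $Q\ge Q_0/2$ on the segment from $u+xd$ to $u+(x+\xi)d$, and
\[
|\xi-f_0|\le\frac{4\kappa x^2}{Q_0}\,|\xi|\le\frac{16\kappa^2x^3}{Q_0}.
\]
Using $\phi\le0.4$ and $|\phi'|\le1/4$, we obtain
\begin{equation}\label{tay}
\Phi(x+\xi)-\Phi(x)\ \ge\ \phi(x)\xi-\xi^2/8\ \ge\ \phi(x)f_0-\kappa^2(7x^3+2x^4)/Q_0 .
\end{equation}

Next, $\Sigma\preceq V\preceq\Sigma+I$, so
\[
x^2+\lambda_3(\Sigma)\ge\min(1,x^2)\max\{1,\lambda_3(V)\}.
\]
The quadratic form in Lemma~\ref{le1} is therefore at least $\eta\min(1,x^2)$. Write $E_u$ for expectation over $u$ with $x$ fixed. Lemma~\ref{le1} and \eqref{tay} give
\[
E_u[\Phi(x+\xi)-\Phi(x)]\ge\Bigl\{\tfrac17\kappa\eta\,\phi(x)x^3\min(1,x^2)-\kappa^2(8x^3+2x^4)\Bigr\}E_u[1/Q_0].
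\]
The ratio $Q_0/(x^2+|u|^2)$ lies in $[1/3,3]$. With $H=E(1+|u|^2)^{-1}$, this gives
\[
\frac{H}{3\max(1,x^2)}\le E_u[1/Q_0]\le\frac{3H}{\min(1,x^2)} .
\]
Apply the lower bound to the positive term and the upper bound to the negative term, and average over $x$. Then \eqref{cov} is at least
\[
2H(\kappa\eta a_1-\kappa^2a_2)=\kappa\eta a_1H .
\]
Jensen's inequality gives $H\ge(1+\tr V)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(i) The argument adapts the two-dimensional admissibility method of James and Stein (1961) and Joshi (1969). Fix $\sigma$ and rescale so that $\sigma=1$. Consider $\Gamma=A\Gamma_0$ as $A\to\infty$, and write $b_A,\mu_A$ for $b_\psi,\mu_\psi$. Since $d\in\cL=\col(\Gamma_0)$, we have $b_A=O(A^{-1})$. For large $A$, then, $b_A\le1/2$ and $(\epsilon,y)$ is nonsingular. By Scheff\'e's lemma, validity on $\cG$ extends to these points of $\bar\cG$.

Let $y_1$ be the projection of $y$ on $\cL$. Let $W$ consist of $y-y_1$ and the residual vector of $Y$ on $(X,Z)$. Then $W$ determines $S$, is independent of $(\epsilon,y_1)$, and has a law free of $A$. An equivariant confidence set has the form $\ell'Y-\mathcal J$, where $\mathcal J\subset\mathbb R$ depends only on $(y_1,W)$. Put $x=tS$ and $\mathcal J^D=[-x,x]$, and write $|\cdot|$ also for Lebesgue measure. Define
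\[
M=|\mathcal J\,\triangle\,\mathcal J^D|\le4x,\qquad
D_A=P_A(\epsilon\in\mathcal J\mid y_1,W)-P_A(\epsilon\in\mathcal J^D\mid y_1,W).
\]

We need two bounds on $D_A$. First, among sets of measure at most $2x$, the interval $\mu_A\pm x$ has the largest conditional probability. The function $h\mapsto\pi_\psi(h,x)$ is even, with second derivative bounded by $1$. Hence
\begin{equation}\label{D1}
D_A\le\mu_A^2/2 .
\end{equation}
Second, since $|\mathcal J|\le|\mathcal J^D|$,
\[
\int_{\mathcal J^D}\phi-\int_{\mathcal J}\phi\ \ge\ \int_{\mathcal J\triangle\mathcal J^D}|\phi(r)-\phi(x)|\,dr .
\]
For $L\ge1$ let $F_L=\{1/L\le x\le L\}$. On $F_L$, the integrand is at least a positive constant times $\min(\bigl||r|-x\bigr|,1)$. The points with $\bigl||r|-x\bigr|\le M/(8L)$ have measure at most $M/2$. So the integral is at least $c_LM^2$ for some $c_L>0$. The $N(\mu_A,1-b_A)$ density differs uniformly from $\phi$ by at most $C(|\mu_A|+b_A)$. Therefore
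\begin{equation}\label{D2}
D_A\le-c_LM^2+C(|\mu_A|+b_A)M\qquad\text{on }F_L,
\end{equation}
where $C$ does not depend on $L$.

Let $\mathsf m$ be the product of Lebesgue measure on $\cL$ and the law of $W$. (If $\cL=\{0\}$, the first factor is a unit mass.) Put
\[
p_A=\exp\{-y_1'(I+A\Gamma_0)^{-1}y_1/2\},
\]
which increases to $1$ as $A\to\infty$. Validity says that $\int D_Ap_A\,d\mathsf m\ge0$. Because $\dim\cL\le2$, we have $\int p_A\,d\mathsf m=O(A)$. Also $E_A\mu_A^2=b_A=O(A^{-1})$, and $\mu_A$ is independent of $S$. Thus
\begin{equation}\label{energy}
\int(|\mu_A|+b_A)^2p_A\,d\mathsf m\le C,\qquad \int_{F_L^c}\mu_A^2\,p_A\,d\mathsf m\le CP(F_L^c).
\end{equation}

Let $N_L(A)=\int_{F_L}M^2p_A\,d\mathsf m$, which is finite. By \eqref{D1}--\eqref{energy} and the Cauchy--Schwarz inequality,
\[
0\le-c_LN_L(A)+C\sqrt{N_L(A)}+C .
\]
So $N_L(A)$ is bounded in $A$, and monotone convergence gives $M1_{F_L}\in L^2(\mathsf m)$. The functions $h_A=(|\mu_A|+b_A)p_A$ are bounded in $L^2(\mathsf m)$ and tend to zero pointwise. They therefore tend to zero weakly. For $L_0\le L$, \eqref{D1}--\eqref{energy} give
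\[
c_{L_0}N_{L_0}(A)\le C\int_{F_L}h_AM\,d\mathsf m+CP(F_L^c).
\]
Let $A\to\infty$ and then $L\to\infty$. We obtain $\int_{F_{L_0}}M^2\,d\mathsf m=0$ for every $L_0$, so $M=0$ almost everywhere. The laws of the data under different parameters are mutually absolutely continuous, which proves (i).

(ii) Lemma~\ref{le2} gives (c)$\Rightarrow$(b), and Theorem~\ref{th1} gives (b)$\Rightarrow$(a). If (c) fails for some $J$, apply (i) with $\Gamma_0=\sum_{j\in J}\Gamma_j$ to see that (a) fails.

(iii) Suppose that every nonzero matrix in $\bar\cG$ has rank at least three. By compactness of $\{\Gamma\in\bar\cG:\|\Gamma\|=1\}$, there is a $C\ge1$ with $\lambda_1(\Gamma)\le C\lambda_3(\Gamma)$ on $\cG$. Then $\lambda_1(V)\le C\max\{\sigma^2,\lambda_3(V)\}$, so $\eta\ge|d|^2/(1+C)$ and Theorem~\ref{th1} applies. Conversely, let $\Gamma_0\in\bar\cG$ have rank one or two. Choose a unit vector $d\in\col(\Gamma_0)$, take $\ell=Kd$, and apply (i).
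\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(i) By Theorem~\ref{th1}, $\zeta=0$ satisfies \eqref{zeta}. The left side of \eqref{zeta} is nonincreasing and left continuous in $\zeta$, and it tends to zero. So $\zeta_\psi$ exists.

Let $\psi\in\Psi_0$. Step~1 gives $P_\psi(\psi\notin\cC)\le\gamma_\psi$. On $\{\psi\in\cC\}$, both branches of Step~2 satisfy
\[
|\hat g-\mu_\psi|\le\max\{|g_0-\mu_\psi|,\zeta_\psi\}.
\]
Hence $P_\psi(|\epsilon-\hat g|\le w_0)\ge1-\alpha+\gamma_\psi$. Since $w(t)=w_0$, the value $\delta=t$ satisfies \eqref{delta}, and $\delta_\psi$ exists by right continuity. On $\{\psi\in\cC\}$ we have $\hat\delta\ge\delta_\psi$. The coverage of $\hat I$ at $\psi$ is therefore at least $(1-\alpha+\gamma_\psi)-\gamma_\psi$. All the statistics involved are Borel because $\Psi_0$ is countable.

For a general $\psi$, take $\psi_j\in\Psi_0$ with $\psi_j\to\psi$. The laws of $(y,S)$ converge in total variation. The conditional laws of $\epsilon$ converge weakly and $\hat I$ is closed, so the upper limit of the conditional coverages is at most the conditional coverage at $\psi$. By Fatou's lemma, the coverage at $\psi$ is at least $1-\alpha$. Finally, $\hat w\le w_0<tS$.

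(ii) By R1 and R3, $\eta\ge|d|^2/(1+C)\ge b_\psi/(1+C)\ge c$, with $b_\psi$ taken at the true parameter. For fixed $\alpha$, the constants $a_1,a_2$ are bounded away from $0$ and $\infty$ uniformly in $\nu$, since they converge to positive limits as $\nu\to\infty$. Thus, for all $\psi$,
\begin{equation}\label{margin}
\Delta_\psi\ge c\,\sigma^2/(n\|V_\psi\|).
\end{equation}

We first show that, for large $n$,
\begin{equation}\label{zb}
\zeta_\psi\ge2n^{-2/5}\qquad\text{whenever }\tau_\psi\in U .
\end{equation}
Let $\zeta=2n^{-2/5}$. Since $s_\psi\ge c$, we have $\pi_\psi(0,w)-\pi_\psi(\zeta,w)\le C\zeta^2$ for all $w$. The left side of \eqref{zeta} is thus below its value at zero by at most $C\zeta^2P_\psi(|g_0-\mu_\psi|<\zeta)$. Now $|g_0|\le t^2S^2/|y|$, and this is at most $Cn^{-1/2}$ outside an event of exponentially small probability. Also $\mu_\psi$ is normal with variance $\sigma^2b_\psi\ge c$. Hence
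\[
P_\psi(|g_0-\mu_\psi|<\zeta)\le P_\psi(|\mu_\psi|<2\zeta)+P_\psi(|g_0|>\zeta)\le C\zeta .
\]
The loss is $O(\zeta^3)=O(n^{-6/5})$. The available margin is $\Delta_\psi-2\gamma_\psi\ge\Delta_\psi/2\ge c/n$. This proves \eqref{zb}.

Let $U'$ be the ball concentric with $U$ and of half its radius. Fix $\psi$ with $\tau=\tau_\psi\in U'$. Let $\cE$ be the event on which
\begin{gather*}
|T-\tau|\le C(\log n/n)^{1/2},\qquad cn\le|y|^2\le Cn,\qquad \max_j|\omega_j(\tau)'y|\le C(\log n)^{1/2},\\
|\tilde g-\mu_\psi|+|\tilde w-zs_\psi|\le n^{-2/5}.
\end{gather*}
By \eqref{HW}, normal tail bounds and \eqref{P1}, the constants can be chosen so that $P_\psi(\cE^c)=O(\rho_n)$ uniformly.

On $\cE$, Lemma~\ref{le3} shows that each $\psi'\in\cC$ has $|\tau_{\psi'}-\tau|\le C(\log n/n)^{1/2}$. In particular $\tau_{\psi'}\in U$. Taylor's formula for $\omega$ then gives
\[
|\mu_{\psi'}-\mu_\psi|\le C\Bigl(\frac{\log n}n\Bigr)^{1/2}\max_j|\omega_j(\tau)'y|+C\,\frac{\log n}n\,|y|\le C\,\frac{\log n}{\sqrt n}\le n^{-2/5}.
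\]
Thus $|\tilde g-\mu_{\psi'}|\le2n^{-2/5}\le\zeta_{\psi'}$ by \eqref{zb}, and so $\hat g=\tilde g$ on $\cE$.

On $\cE$ we also have $w_0\ge z\sigma-o(1)$ and $\tilde w\le z\sigma\sqrt{1-c}+o(1)$. So there is a constant $\delta_0>0$ such that $w(\delta)=\tilde w+\delta S$ on $\cE$ for $0\le\delta\le\delta_0$. For such $\delta$, widening the pilot to $w(\delta)$ raises its conditional coverage on $\cE$ by an amount between $c\delta$ and $C\delta$. With \eqref{P2} this gives
\[
P_\psi\{|\epsilon-\hat g|\le w(\delta)\}\ge1-\alpha-O(\rho_n)+c\,\delta P_\psi(\cE)-P_\psi(\cE^c).
\]
Since $\gamma_\psi\le\rho_n$, we conclude that $\delta_\psi\le C\rho_n$ for all $\psi\in\Psi_0$ with $\tau_\psi\in U'$.

Now let $\psi$ be the true parameter. On $\cE$, every $\psi'\in\cC$ has $\tau_{\psi'}\in U'$, so $\hat\delta\le C\rho_n$. This proves the first assertion and the upper bound on coverage. For the last assertion, note that $\hat w\le\min(\tilde w,tS)+C\rho_n$ on $\cE$ and $\hat w\le tS$ everywhere. Moreover $E[S1_{\cE^c}]\le CP(\cE^c)+E[S1_{\{S>C\}}]=O(\rho_n)$.
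\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
We verify \eqref{P1} and \eqref{P2} with $\rho_n=n^{-2}$ on the half ball $U'$, which itself satisfies R3. All bounds are uniform over $\tau=\tau_\psi\in U'$. Functions written without an argument are evaluated at $\tau$.

Put $\xi=T-\tau$. By \eqref{HW}, the event $T\notin U$ has exponentially small probability. On $\{T\in U\}$ define
\[
u=\tilde w/s-z,\qquad h=(\tilde g-\mu_\psi)/s,
\]
and set $u=h=0$ elsewhere. We write $O_*(n^{-r})$ for a variable whose $L^q$ norm is $O(n^{-r})$ for every fixed $q$. Then $\xi=O_*(n^{-1/2})$ and $|y|=O_*(n^{1/2})$. A \emph{linear form} will mean a variable $v'y$ with nonrandom $v$ and $|v|\le C$. It is $O_*(1)$.

By R3, $s$ and $\omega$ have bounded derivatives up to order four on $U$, and $a$ has bounded derivatives up to order two. Taylor's formula gives
\[
u=u_1+u_2+u_3+O_*(n^{-2}),\qquad h=h_1+h_2+O_*(n^{-3/2}),
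\]
where
\begin{align*}
u_1&=z\,\dot s'\xi/s, & u_2&=z\{\xi'\ddot s\,\xi/(2s)+a/n\},\\
h_1&=\textstyle\sum_j\xi_j\,\omega_j'y/s, & h_2&=\textstyle\sum_{j,l}\xi_j\xi_l\,(\partial_j\partial_l\omega)'y/(2s).
\end{align*}
The term $u_3$ is a linear combination, with bounded coefficients, of the variables $\xi_i\xi_j\xi_l$ and $\xi_j/n$. For $h$ we have expanded to third order. The cubic term is $O_*(n^{-3/2})$, and the remainder is at most $C|\xi|^4|y|=O_*(n^{-3/2})$. In particular $u$ and $h$ are $O_*(n^{-1/2})$, and Markov's inequality with $q=20$ gives \eqref{P1}.

We next bound some joint cumulants. For $r\ge2$, a joint cumulant of $r$ coordinates of $\xi$ is $O(n^{1-r})$. For the quadratic forms in $y$, it is a sum of traces of products of $r$ matrices $B_jV/n$. The variable $S^2$ is independent of $y$, and its $r$th cumulant is $O(\nu^{1-r})$. A joint cumulant of $r\ge0$ coordinates of $\xi$ and two linear forms $L_1,L_2$ is $O(n^{-r})$, being zero or a sum of terms $n^{-r}v_1'VB_{j_1}V\cdots B_{j_r}Vv_2$. Cumulants that contain exactly one linear form vanish by symmetry. Since $E\xi=0$, expressing moments through cumulants gives
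\begin{gather*}
E[\xi_i\xi_j\xi_l]=O(n^{-2}),\qquad E[\xi_i\xi_j\xi_lL_1L_2]=O(n^{-2}),\\
E[\xi_j\xi_lL_1L_2]=n^{-1}\Lambda_{jl}E[L_1L_2]+O(n^{-2}).
\end{gather*}
It follows that $Eu^3$, $Euh^2$, $Eu^4$ and $Eh^4$ are $O(n^{-2})$, and that
\begin{align*}
Eu&=\frac zn\Bigl\{\frac{\tr(\ddot s\Lambda)}{2s}+a\Bigr\}+O(n^{-2}),\\
E(u^2+h^2)&=\frac{z^2\dot s'\Lambda\dot s+\sum_{j,l}\Lambda_{jl}\,\omega_j'V\omega_l}{ns^2}+O(n^{-2}).
\end{align*}
By \eqref{adj}, $2Eu-zE(u^2+h^2)=O(n^{-2})$.

On $\{T\in U\}$, the conditional coverage of the pilot is $\Phi(z+u+h)+\Phi(z+u-h)-1$. This equals
\[
1-\alpha+\phi(z)\{2u-z(u^2+h^2)\}+\phi''(z)\bigl(\tfrac13u^3+uh^2\bigr)+O(u^4+h^4).
\]
The pilot therefore has coverage $1-\alpha+O(n^{-2})$, which gives \eqref{P2}. Since $Eu=O(n^{-1})$, we also have $E\min(\tilde w,tS)\le zs+O(n^{-1})$. Theorem~\ref{th3} now yields every assertion except the lower bound on length.

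Let a valid equivariant interval have half-length $w$. Its conditional coverage is at most $2\Phi(w/s_\psi)-1$. By concavity, $1-\alpha\le2\Phi(E_\psi w/s_\psi)-1$, so $E_\psi w\ge zs_\psi$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Write $A=(A_1,\dots,A_k)'$ and $M=\sum_jA_j\Gamma_j$. We have $\tau_0=\sigma^2$ and
\[
\tau_j=\tau_0\,n^{-1}\tr\Gamma_j+(FA)_j,\qquad j\ge1 .
\]
Thus $A$, and hence $V$, is a linear function of $\tau$ with bounded coefficients. This gives R2. It also gives R3 on a sufficiently small ball, because $V\succeq\sigma^2I$ and $c\le b_\psi\le1-c$ at the center.

Finally, $\|M\|\le C|A|$ and $\tr M^2=nA'FA\ge cn|A|^2$. For large $n$,
\[
n\lambda_3(M)^2\ge\tr M^2-2\|M\|^2\ge cn|A|^2/2 .
\]
Hence $\lambda_1(M)\le C\lambda_3(M)$, and R1 follows.
\end{proof}

\section{Proofs of the lemmas}\label{appB}

\begin{proof}[Proof of Lemma~\ref{le1}]
For $r\ge0$ put $k(r)=d'(I+2r\Sigma)^{-1}d$ and $L(r)=Ee^{-rQ_0}$. Completing the square in an eigenbasis of $\Sigma$ gives
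\[
L(r)=\det(I+2r\Sigma)^{-1/2}\exp\{-rx^2-rk(r)x^2\},\qquad
E[d'(u+xd)\,e^{-rQ_0}]=x\,k(r)L(r).
\]
Since $1/Q_0=\int_0^\infty e^{-rQ_0}\,dr$, the two expectations in the lemma are $x\int_0^\infty kL$ and $\int_0^\infty L$.

The functions $k$ and $L$ are nonincreasing, and $rk(r)$ is nondecreasing. Put $\lambda=\lambda_3(\Sigma)$ and $r_0=1/\{2(x^2+\lambda)\}$. For $r\ge r_0$, the ratio $(1+2r_0\lambda_j)/(1+2r\lambda_j)$ is at most one and is nonincreasing in $\lambda_j$. Keeping only the three largest eigenvalues in the determinant, we get
\[
\frac{L(r)}{L(r_0)}\le e^{-(r-r_0)x^2}\Bigl(\frac{1+2r_0\lambda}{1+2r\lambda}\Bigr)^{3/2},\qquad r\ge r_0 .
\]
Both factors are at most one. Their integrals over $(r_0,\infty)$ are $x^{-2}$ and at most $2/\lambda$, respectively, where $2/0=\infty$. Hence
\[
\int_{r_0}^\infty L\ \le\ L(r_0)\min\Bigl(\frac1{x^2},\frac2\lambda\Bigr)\ \le\ \frac{3L(r_0)}{x^2+\lambda}\ =\ 6r_0L(r_0)\ \le\ 6\int_0^{r_0}L .
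\]
Therefore
\[
\int_0^\infty kL\ \ge\ k(r_0)\int_0^{r_0}L\ \ge\ \frac{k(r_0)}7\int_0^\infty L,
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le2}]
Take $\sigma=1$. Choose matrices $V_r$, with coefficients $A_{jr}$, along which the quadratic form in \eqref{eta} tends to zero. Put $l_r=\max\{1,\lambda_3(V_r)\}$. After passing to a subsequence, each $A_{jr}/l_r$ converges in $[0,\infty]$. Let $J$ be the set of indices for which the limit is infinite.

If $\dim\cL_J\ge3$, then
\[
\frac{\lambda_3(V_r)}{l_r}\ge\frac{\min_{j\in J}A_{jr}}{l_r}\;\lambda_3\Bigl(\sum_{j\in J}\Gamma_j\Bigr)\to\infty,
\]
which is impossible. So $\dim\cL_J\le2$.

Let $f$ be the projection of $d$ on $\cL_J^\perp$, and put $P_r=I+V_r/l_r$. Then $f'P_rf$ is bounded, and
\[
|f|^4=(d'f)^2\le(d'P_r^{-1}d)(f'P_rf)\to0 .
\]
Thus $f=0$, that is, $d\in\cL_J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le3}]
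Let $\psi=(\sigma^2,\Gamma)\in\cC$ and put $\varrho=\|V_\psi\|/\sigma^2\ge1$. The bound \eqref{margin}, whose derivation used only R1--R3, gives $\gamma_\psi\ge c/(n^2\varrho)$.

By R1, under $\psi$ the variable $|y|^2/\sigma^2$ is stochastically at least $c\varrho\chi_3^2$. It is independent of $S$. Since $P(\chi_3^2<r)\le Cr^{3/2}$ and $E(S/\sigma)^3\le C$,
\[
\gamma_\psi/2=P_\psi(|y|^2/S^2<q_\psi)\le C(q_\psi/\varrho)^{3/2}.
\]
Hence $q_\psi\ge c\varrho^{1/3}n^{-4/3}$. Membership in $\cC$ forces $q_\psi\le C_1n$. Therefore $\varrho\le Cn^7$ and $\log(1/\gamma_\psi)\le C\log n$.

Now \eqref{HW} gives
\[
|T-\tau_\psi|\le r_\psi\le C|\tau_\psi|(\log n/n)^{1/2}.
\]
For large $n$ this implies $|\tau_\psi|\le2|T|\le2C_1$, and the lemma follows.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Armstrong, T. B., Koles\'ar, M. and Plagborg-M\o ller, M. (2022). Robust empirical Bayes confidence intervals. \emph{Econometrica} \textbf{90} 2567--2602.
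\item Battese, G. E., Harter, R. M. and Fuller, W. A. (1988). An error-components model for prediction of county crop areas using survey and satellite data. \emph{J. Amer. Statist. Assoc.} \textbf{83} 28--36.
\item Beran, R. (1987). Prepivoting to reduce level error of confidence sets. \emph{Biometrika} \textbf{74} 457--468.
\item Berger, R. L. and Boos, D. D. (1994). $P$ values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} \textbf{89} 1012--1016.
\item Brown, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. \emph{Ann. Math. Statist.} \textbf{37} 1087--1136.
\item Burris, K. C. and Hoff, P. D. (2020). Exact adaptive confidence intervals for small areas. \emph{J. Surv. Stat. Methodol.} \textbf{8} 206--230.
\item Casella, G. and Hwang, J. T. G. (2012). Shrinkage confidence procedures. \emph{Statist. Sci.} \textbf{27} 51--60.
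\item Chatterjee, S., Lahiri, P. and Li, H. (2008). Parametric bootstrap approximation to the distribution of EBLUP and related prediction intervals in linear mixed models. \emph{Ann. Statist.} \textbf{36} 1221--1245.
\item Cox, D. R. (1975). Prediction intervals and empirical Bayes confidence intervals. In \emph{Perspectives in Probability and Statistics} (J. Gani, ed.) 47--55. Academic Press, London.
\item Datta, G. S., Ghosh, M., Smith, D. D. and Lahiri, P. (2002). On an asymptotic theory of conditional and unconditional coverage probabilities of empirical Bayes confidence intervals. \emph{Scand. J. Statist.} \textbf{29} 139--152.
\item Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: An application of James--Stein procedures to census data. \emph{J. Amer. Statist. Assoc.} \textbf{74} 269--277.
\item He, K. (1992). Parametric empirical Bayes confidence intervals based on James--Stein estimator. \emph{Statist. Decisions} \textbf{10} 121--132.
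\item Hirose, M. Y. (2017). Non-area-specific adjustment factor for second-order efficient empirical Bayes confidence interval. \emph{Comput. Statist. Data Anal.} \textbf{116} 67--78.
\item Hwang, J. T. G., Qiu, J. and Zhao, Z. (2009). Empirical Bayes confidence intervals shrinking both means and variances. \emph{J. R. Stat. Soc. Ser. B} \textbf{71} 265--285.
\item Ito, T. and Kubokawa, T. (2018). Empirical best linear unbiased predictors in multivariate nested-error regression models. arXiv:1804.09940.
\item James, W. and Stein, C. (1961). Estimation with quadratic loss. In \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.} \textbf{1} 361--379.
\item Joshi, V. M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. \emph{Ann. Math. Statist.} \textbf{38} 1868--1875.
\item Joshi, V. M. (1969). Admissibility of the usual confidence sets for the mean of a univariate or bivariate normal population. \emph{Ann. Math. Statist.} \textbf{40} 1042--1067.
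\item Maruyama, Y., Brown, L. D. and George, E. I. (2022). Ensemble minimaxity of James--Stein estimators. arXiv:2206.10856.
\item Morris, C. N. (1983). Parametric empirical Bayes inference: Theory and applications. \emph{J. Amer. Statist. Assoc.} \textbf{78} 47--55.
\item Qiu, Y., Zhang, L. and Liu, C. (2018). Exact and efficient inference for partial Bayes problems. arXiv:1802.04050.
\item Rao, J. N. K. and Yu, M. (1994). Small-area estimation by combining time-series and cross-sectional data. \emph{Canad. J. Statist.} \textbf{22} 511--528.
\item Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Ann. Statist.} \textbf{28} 756--778.
\item Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} \textbf{18}, no.~82.
\item Sen, A., Hirose, M. Y. and Lahiri, P. (2025). Reconciliation of Bayes and empirical Bayes interval estimation with application to small area estimation. arXiv:2511.13037.
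\item Silvapulle, M. J. (1996). A test in the presence of nuisance parameters. \emph{J. Amer. Statist. Assoc.} \textbf{91} 1690--1693.
\item Syring, N., Miguez, F. and Niemi, J. (2022). Valid predictions of random quantities in linear mixed models. arXiv:2202.01848.
\item Xie, Z. (2026). Nonparametric empirical Bayes confidence intervals. arXiv:2605.08551.
\item Yoshimori, M. and Lahiri, P. (2014). A second-order efficient empirical Bayes confidence interval. \emph{Ann. Statist.} \textbf{42} 1233--1261.
\end{list}}

\end{document}
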